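# The symmetric 1:2 resonance at all energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The banana and anti-banana orbits of a planar potential with two reflection symmetries are usually described by a normal form, valid for small energy and small detuning. We study them in the untruncated system, with neither restriction. The coefficient that orders their bifurcations from the long-axis orbit is extended to an explicit function on the axis, whose sign gives the order at finite energy. For a class of potentials with elliptical equipotentials we determine all the orbits of both families at every energy. The class includes the cored logarithmic and power-law galactic models. In these models we prove that every banana is linearly stable when the axis ratio is at least 0.8, and that every anti-banana is unstable when it is at least 0.68.

## 1 Introduction

In a flattened galaxy, a star moving along the long axis can resonate with transverse oscillations of twice its frequency. Two families of periodic orbits then appear: the *bananas* and the figure-eight *anti-bananas* [1]. They have been studied in the logarithmic potential by numerical integration [1, 2] and by series expansions [3, 4].

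Marchesiello and Pucacco [5] treated a general doubly symmetric potential through its normal form of degree six. They found that one coefficient, $\mu$, fixes the order in which the two families leave the long-axis orbit, and their stability. From the short-axis orbit the two families bifurcate together. Hanßmann, Marchesiello and Pucacco [6] extended the analysis to general Hamiltonians and showed that this concurrence holds to all orders. Marchionna and Panizzi [7] studied the small-amplitude width, and the possible collapse, of the instability tongues of related Hill equations. Such local results leave open whether, at finite energy, the two thresholds can cross, the families can fold, or separate branches can appear.

In this work we answer these questions without any expansion.

- For any doubly symmetric potential we extend $\mu$ to a function on the axis that orders the two thresholds at finite energy (Theorem 1). For elliptical equipotentials it is a multiple of the Schwarzian derivative of the profile.
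- For elliptical equipotentials with a concave profile and a rising rotation curve, each family is a single branch joining the two axial orbits, at every energy (Theorem 2).
- We give finite-amplitude stability criteria (Theorem 3). For the galactic models of [5] we verify them at all energies, in explicit ranges of the axis ratio (Theorem 4).

The tools have classical origins. The uniqueness proof uses Picone's identity, in the spirit of Brezis and Oswald [8]. The exchange of position and velocity is a continuous analogue of a symmetry of the ellipsoidal billiard [9]. The stability test on a fraction of a symmetric orbit goes back to Hénon [10].

Section 2 introduces the model and some exact identities. Section 3 treats the bifurcations and Section 4 the stability. Section 5 applies the results to galactic potentials, and Section 6 lists what remains open.

## 2 The model and its variational equations

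Consider $H=\frac12(p_x^2+p_y^2)+V(x,y)$, with $V$ smooth, even in each variable, and $V(0,0)=0$. Write
$$V_x(x,0)=x\,g(x^2),\qquad V_{yy}(x,0)=W(x^2).$$
Fix an energy $E=V(\sqrt{m_0},0)>0$, with $g>0$ on $[0,m_0]$. The $x$-axis orbit $X(t)$ leaves the origin at $t=0$ and turns at $t=\tau_0$. Its normal perturbations satisfy
$$\ddot y+W(X^2)\,y=0. \tag{1}$$
Let $\nu_A$ be the first Dirichlet eigenvalue, and $\nu_B$ the second Neumann eigenvalue, of $-d^2/dt^2-W(X^2)$ on $[0,\tau_0]$. The *anti-banana threshold* is $\nu_A=0$ and the *banana threshold* is $\nu_B=0$. They bound the second instability interval of (1) [11].

### 2.1 Elliptical equipotentials

Except in Theorem 1, we take
$$V=\tfrac12G(m),\qquad m=x^2+\lambda y^2,\qquad \lambda=q^{-2}>1 .$$
A prime denotes $d/dm$. Then $g=G'$, $W=\lambda g$, and
$$\ddot x=-g(m)x,\qquad \ddot y=-\lambda g(m)y,\qquad K:=\dot x^2+\dot y^2=2E-G(m). \tag{2}$$
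With $\kappa=mg/K$, we assume
$$g>0,\quad g'<0\ \text{ on }[0,m_0],\qquad \kappa'>0\ \text{ on }[0,m_0). \tag{H}$$
The last condition holds whenever $mg$ increases.

We define the two families by their quarter arcs $0\le t\le\tau$.

- An *anti-banana arc* starts at the origin, has $x,y>0$ on $(0,\tau)$, and ends with $y=\dot x=0$.
- A *banana arc* starts at rest at a point with $x,y>0$, has $\dot x,\dot y<0$ on $(0,\tau)$, and ends with $x=\dot y=0$.

On a banana arc $y$ changes sign exactly once, at a time $t_*$. Reflections extend each arc to an orbit of period $4\tau$. The map $y\mapsto-y$ gives a second orbit, so one arc represents a pair.

Set
$$L=x\dot y-y\dot x,\qquad M=x\dot y-\lambda y\dot x,\qquad \sigma=\lambda y^2/m .$$
From (2),
$$\dot L=-(\lambda-1)gxy,\quad \dot M=-(\lambda-1)\dot x\dot y,\quad \dot\sigma=\frac{2\lambda xyL}{m^2},\quad \frac{d}{dt}\frac{\dot y}{\dot x}=\frac{gM}{\dot x^2}. \tag{3}$$

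*On both arcs, $L<0$ and $M<0$ on $(0,\tau]$.* On an anti-banana, $L$ decreases from zero and $M=L-(\lambda-1)y\dot x$. On a banana, $M$ decreases from zero, while $L$ first decreases from zero and then increases to $-y\dot x<0$.

### 2.2 A duality

Introduce
$$\tilde x=-\dot x,\qquad \sqrt\lambda\,\tilde y=-\dot y,\qquad d\tilde t=g\,dt .$$
The new velocity is $(x,\sqrt\lambda\,y)$, so $\tilde m=K$ and $\tilde K=m$. The new variables solve (2) with the same $\lambda$ and with
$$\tilde G(k)=m_0-G^{-1}(2E-k),\qquad 2\tilde E=m_0 .$$
Here $\tilde g=1/g$, $d\tilde g/d\tilde m=g'/g^3$ and $\tilde\kappa=1/\kappa$, so (H) is preserved. Comparing the definitions, *the banana arcs of $G$ correspond exactly to the anti-banana arcs of $\tilde G$.*

### 2.3 Variations

A *variation* is a solution $(\xi,\eta)$ of the linearization of (2) that preserves the energy. With $\delta m=2(x\xi+\lambda y\eta)$, this means
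$$\ddot\xi=-g\xi-g'x\,\delta m,\qquad \ddot\eta=-\lambda g\eta-\lambda g'y\,\delta m,\qquad \dot x\dot\xi+\dot y\dot\eta=-\tfrac12g\,\delta m. \tag{4}$$
The velocity $(\dot x,\dot y)$ is a variation. Adding a multiple of it will be called a *shift*. Put
$$n=\dot x\eta-\dot y\xi,\qquad \ell=\dot x\xi+\dot y\eta .$$
Where $K>0$, the pair $(n,\dot n)$ determines a variation up to a shift. Hence, for variations independent modulo shifts, the functions $n$ have simple, interlacing zeros and a nonvanishing Wronskian.

We shall use four quantities, each unchanged by shifts:
$$\begin{aligned}
\Phi&=x\dot\xi+y\dot\eta+\kappa\ell,\\
I&=\dot y\dot\eta+\lambda gy\eta,\\
J&=\tfrac{\lambda}{\lambda-1}L\,\delta L+\lambda gxy\,\omega,\\
\Psi&=x\dot\eta-\dot x\eta-\lambda(y\dot\xi-\dot y\xi)-(\lambda-1)\dot x\dot y\,\ell/K .
\end{aligned}$$
Here $\omega=x\eta-y\xi$, and $\delta L$ is the variation of $L$. With $\rho(m)=-2g/g'-m$, they satisfy
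$$\dot\Phi=2\kappa'Mn,\qquad K\Phi=n\dot L-\dot nL, \tag{5}$$
$$\dot I=2\lambda g'xy\,n,\qquad \dot J=-\rho\,\dot I, \tag{6}$$
$$\dot\Psi=-(\lambda-1)\frac{gn}{K}\Big(x\dot x-\lambda y\dot y+\frac{2\dot x\dot yM}{K}\Big). \tag{7}$$

To check (5), use $\dot\ell=-g\,\delta m$ and $\frac d{dt}(x\dot\xi+y\dot\eta)=-(mg)'\delta m$. These give $\dot\Phi=\kappa'(\dot m\ell-K\delta m)=2\kappa'Mn$. The second identity, needed only where $L\ne0$, follows on shifting $(\xi,\eta)$ to a multiple of $(x,y)$.

The formula for $\dot I$ is immediate from (4). For $\dot J$, use
$$\dot\omega=\delta L+2n,\qquad \dot m\omega-L\,\delta m=2mn,\qquad (\dot xy+x\dot y)\omega-L(y\xi+x\eta)=2xyn,$$
which give $\dot J=2\lambda(2g+mg')xyn$.

Finally,
$$\dot\Psi=-(\lambda-1)\Big[g(x\eta+\lambda y\xi)+\ell\,\frac d{dt}\frac{\dot x\dot y}K-\frac{\dot x\dot y}K\,g\,\delta m\Big].$$
Shifting to $(\xi,\eta)=(n/K)(-\dot y,\dot x)$ at the given instant gives (7).

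## 3 Bifurcation analysis

### 3.1 The order of the two thresholds

We first work with a general doubly symmetric $V$. Along the axial orbit put $m=X^2$ and $U=W-g$, and suppose that $W'\ne0$ on $[0,m_0]$. Define
$$r=\frac{2U+mU'}{W'},\qquad \mu(m)=-W'^2r'=(2U+mU')W''-(3U'+mU'')W'. \tag{8}$$
For the Hamiltonian of [5] at exact resonance, $g=1-am+\dots$ and $W=4-cm+\frac23b_1m^2+\dots$. Thus
$$\mu(0)=3ac-3c^2+8b_1,$$
which is the coefficient found there. We assume that $\mu$ is positive, negative or identically zero on $(0,m_0)$.

For two solutions $y_1,y_2$ of (1), set $L_i=X\dot y_i-\dot Xy_i$ and
$$P=\dot y_1\dot y_2+Wy_1y_2,\qquad Q=L_1L_2+mUy_1y_2 .$$
Since $\dot L_i=-UXy_i$,
$$\dot P=W'\dot m\,y_1y_2,\qquad \dot Q=r\dot P. \tag{9}$$
Both $P$ and $Q$ vanish at any end of $[0,\tau_0]$ where $\dot y_1=y_2=0$.

*The banana threshold.* Let $\nu_B=0$, and let $y_1$ be the Neumann eigenfunction, with $y_1(0)>0$ and single zero $s$. Let $z_-$ and $z_+$ be nonzero solutions vanishing at $0$ and $\tau_0$ respectively. By Sturm separation we may take $z_->0$ on $(0,s]$ and $z_+>0$ on $[s,\tau_0)$.

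Integrate (9), with $y_2=z_\pm$, from the corresponding end to $s$. Both values $P(s)=\dot y_1\dot z_\pm$ have the sign of $W'$, so $\dot z_-\dot z_+>0$ at $s$. Moreover, at $s$,
$$\frac QP=m-X\dot X\,\frac{z_\pm}{\dot z_\pm}=r_\pm,$$
where $r_-$ and $r_+$ are averages of $r$, with positive weights, over $(0,s)$ and $(s,\tau_0)$. Subtracting,
$$X\dot X\,\frac{z_+\dot z_--z_-\dot z_+}{\dot z_-\dot z_+}=r_--r_+ .$$
The right side has the sign of $\mu$. The Wronskian on the left equals $z_-(\tau_0)\,|\dot z_+(\tau_0)|$. Since $z_-$ has at most one zero in $(0,\tau_0]$, the sign of $z_-(\tau_0)$ is that of $\nu_A$. So $\nu_A$ has the sign of $\mu$.

*The anti-banana threshold.* Let $\nu_A=0$, with positive eigenfunction $y_2$, and take $y_1(0)=1$, $\dot y_1(0)=0$. Then $y_1$ has a single zero $s$. With $r_s=r(m(s))$, (9) gives
$$(m_0-r_s)\,\dot y_1(\tau_0)\dot y_2(\tau_0)=\int_0^{\tau_0}(r-r_s)W'\dot m\,y_1y_2\,dt .$$
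The integral has the sign of $\mu W'$. Suppose that $(m_0-r)W'<0$, that is,
$$(m_0-m)W'+mg'<2U\quad\text{on }[0,m_0]. \tag{10}$$
Then $\dot y_1(\tau_0)$ has the sign of $\mu$. As $y_1$ has one zero and ends negative, $\nu_B$ has the opposite sign. We have proved the following.

**Theorem 1.** *Let $W'\ne0$ on $[0,m_0]$, and let the function (8) be positive, negative or identically zero on $(0,m_0)$.*

1. *At a banana threshold, $\operatorname{sign}\nu_A=\operatorname{sign}\mu$. In particular the two thresholds cannot coincide when $\mu\neq0$.*
2. *At an anti-banana threshold where (10) holds, $\operatorname{sign}\nu_B=-\operatorname{sign}\mu$.*

Suppose that the energy increases from a value where $\nu_A,\nu_B>0$, and that these hypotheses persist. Then the banana threshold comes first if $\mu>0$, and the anti-banana threshold comes first if $\mu<0$. Condition (10) holds at low energy near the resonance, and at every energy if $W>g$ and both functions decrease.

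For elliptical equipotentials, (1) becomes
$$\ddot y+\lambda g(X^2)\,y=0. \tag{11}$$
At fixed $E$, the thresholds are its first Dirichlet eigenvalue $\lambda_A$ and its first positive Neumann eigenvalue $\lambda_B$ on $[0,\tau_0]$. Since $X$ solves (11) with $\lambda=1$, we have $\lambda_A>1$. The duality sends $y$ to a multiple of $\dot y$, so $\lambda_B=\tilde\lambda_A>1$. Formula (8) now reads
$$\mu=2\lambda(\lambda-1)\,g^2\,\mathcal SG,\qquad \mathcal SG=\frac{G'''}{G'}-\frac32\Big(\frac{G''}{G'}\Big)^2 .$$
Therefore, whenever the Schwarzian $\mathcal SG$ has a constant sign on $(0,m_0)$,
$$\operatorname{sign}(\lambda_A-\lambda_B)=\operatorname{sign}\mathcal SG. \tag{12}$$
The borderline profiles are the Möbius functions. They give potentials of the form $\text{const}/(1+km)$, up to an additive constant, which are known to separate in elliptic coordinates [12].

### 3.2 The global branches

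Let $1/\lambda_S$ be the lowest eigenvalue of (11) with the conditions $y(0)=\dot y(2\tau_0)=0$. The coefficient is even and $2\tau_0$-periodic, so this eigenvalue is the first positive zero of the trace of the monodromy matrix [11, Ch. 1]. The duality conjugates the monodromy matrices, whence $\tilde\lambda_S=\lambda_S$. This will be the common short-axis threshold, in agreement with [5, 6].

We first show that
$$\lambda_A,\lambda_B<4<\lambda_S. \tag{13}$$
The function $w=X\dot X$ is positive on $(0,\tau_0)$, vanishes at the ends, and solves
$$\ddot w+(4g+2mg')w=0. \tag{14}$$
Sturm comparison gives $\lambda_A<4$, and duality gives $\lambda_B<4$. For $1/\lambda_S$, use the test function $(\sqrt{2E}-\dot X)^{1/2}$. On pairing $t$ with $2\tau_0-t$, its Rayleigh quotient becomes
$$\frac14\,\frac{\int_0^{\tau_0}(mg/G)\,g\,dt}{\int_0^{\tau_0}g\,dt}.$$
This is less than $1/4$, because $mg<G$ by concavity.

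Now launch an orbit from the origin with velocity $\sqrt{2E}(\cos\theta,\sin\theta)$, where $0\le\theta\le\pi/2$. Along it solve
$$\ddot u=-gu,\qquad \ddot v=-\lambda gv,\qquad u(0)=v(0)=0,\quad \dot u(0)=\dot v(0)=1 .$$
Let $t_1$ and $t_2$ be the first positive zeros of $\dot u$ and $v$. They exist and are simple, so $\Delta(\theta,\lambda)=t_2-t_1$ is smooth. Since $x$ and $y$ are multiples of $u$ and $v$, the anti-banana arcs are the zeros of $\Delta$ with $0<\theta<\pi/2$.

At $\theta=0$ the orbit is $x=X(t)$. At $\theta=\pi/2$ it is $\sqrt\lambda\,y=X(\sqrt\lambda\,t)$. Hence
$$\operatorname{sign}\Delta(0,\lambda)=\operatorname{sign}(\lambda_A-\lambda),\qquad \operatorname{sign}\Delta(\tfrac\pi2,\lambda)=\operatorname{sign}(\lambda_S-\lambda). \tag{15}$$
The main step is that every interior zero is crossed in the same direction.

**Lemma.** *On an anti-banana arc, the function $n$ of the variation $\partial_\theta(x,y)$ has at most one zero in $(0,\tau)$. Moreover $\dot n(\tau)<0$ and $\partial_\theta\Delta>0$.*

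*Proof.* We have $n(0)=0$ and $\dot n(0)=2E$. If $n>0$ on $(0,\tau)$, then $\Phi$ decreases from zero by (5). Since $\dot L(\tau)=0$ and $L(\tau)<0$, this gives $\dot n(\tau)<0$.

Otherwise, let $s$ be the first zero of $n$ in $(0,\tau)$. For our variation, or any shift of it, consider on $(0,\tau)$
$$R=\xi\dot\xi+\eta\dot\eta-\frac{\dot x}x\xi^2-\frac{\dot y}y\eta^2 .$$
By (4),
$$\dot R=\Big(\dot\xi-\frac{\dot x}x\xi\Big)^2+\Big(\dot\eta-\frac{\dot y}y\eta\Big)^2-2g'(x\xi+\lambda y\eta)^2 .$$
If $\dot R$ vanished on an interval, then $\xi=c_1x$, $\eta=c_2y$ and $c_1x^2+c_2\lambda y^2=0$ there. As $y/x$ strictly decreases, the variation would be zero. So $R$ strictly increases.

At $s$, every shift has the form $(\xi,\eta)=c(\dot x,\dot y)$. The energy constraint gives
$$R(s)=c^2Z,\qquad Z=\Big(-\frac{g\dot m}2-\frac{\dot x^3}x-\frac{\dot y^3}y\Big)_{t=s}.$$
The unshifted variation has $R(0^+)=0$, so $Z>0$. Consequently *every* shift has $R(s)\ge0$.

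At a second zero $s'<\tau$, a suitable shift would vanish and give $R(s')=0$, which is impossible. Thus $n<0$ on $(s,\tau)$.

Now shift so that $\eta(\tau)=0$. At $\tau$ we then have $n=|\dot y|\xi$ and $\dot n=|\dot y|\dot\xi$, while $R(\tau^-)=\xi\dot\xi>0$. Hence $\dot n(\tau)<0$ in this case too.

Finally, at $\tau$,
$$\partial_\theta\Delta=-\frac{\eta}{\dot y}-\frac{\dot\xi}{gx}=\frac{\dot n}{gx\dot y}>0. \qquad\square$$

By the Lemma, $\Delta(\cdot,\lambda)$ has at most one interior zero. By (15), it has one when $\lambda_A<\lambda<\lambda_S$.

Conversely, an interior zero forces $\Delta(0,\lambda)\le0\le\Delta(\pi/2,\lambda)$, so $\lambda_A\le\lambda\le\lambda_S$. The zero persists under small changes of $\lambda$, so both inequalities are strict.

By (13) and (15), the zero tends to $0$ as $\lambda\to\lambda_A$ and to $\pi/2$ as $\lambda\to\lambda_S$. The same argument applied to $\tilde G$ gives the bananas.

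**Theorem 2.** *Assume (H) at the energy $E$.*

1. *There is exactly one pair of anti-bananas if $\lambda_A<\lambda<\lambda_S$, and none for any other $\lambda>1$.*
2. *There is exactly one pair of bananas if $\lambda_B<\lambda<\lambda_S$, and none for any other $\lambda>1$.*

*Both intervals contain $\lambda=4$. Each family depends smoothly on $\lambda$, and tends to the $x$-axis orbit at the lower end and to the $y$-axis orbit at the upper end.*

## 4 Stability analysis

We now assume (H) and $\mathcal SG>0$. Since $\rho'=2g^2\mathcal SG/g'^2$ and $\rho(0)>0$, the function $\rho$ is positive and increasing. For any constant $\rho_*$, (6) gives
$$\frac d{dt}(J+\rho_*I)=2\lambda|g'|\,(\rho-\rho_*)\,xy\,n. \tag{16}$$

Each end of a quarter arc is fixed by a reversing symmetry, which acts as an involution on variations modulo shifts. At $\tau$ this involution is $(n,\dot n)\mapsto(n,-\dot n)$. Let $n_1$ and $n_2$ belong to the eigenvectors, with eigenvalues $1$ and $-1$, of the involution at $t=0$. The product of the two involutions has determinant one and trace
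$$2\,\frac{n_1\dot n_2+\dot n_1n_2}{n_1\dot n_2-\dot n_1n_2}\bigg|_{t=\tau}.$$
Its square is the transverse monodromy matrix. Thus, with all factors evaluated at $\tau$, the orbit is
$$\text{hyperbolic if } n_1\dot n_1n_2\dot n_2>0,\qquad \text{linearly stable if } n_1\dot n_1n_2\dot n_2<0. \tag{17}$$
We normalize $n_1,n_2>0$ for small $t>0$. Throughout this section we suppose that $m$ is monotone along the arc.

### 4.1 Anti-bananas

Here $n_1$ is the function of the Lemma. The second variation has $\dot\xi(0)=\dot\eta(0)=0$, so that $n_2(0)>0$ and $I(0)=J(0)=0$.

Shift it so that $\eta(\tau)=0$. At $\tau$ we find
$$n_2=|\dot y|\xi,\qquad I=-gx\xi,\qquad J=\frac{\lambda}{\lambda-1}(K-mg)\,x\xi .$$
Monotonicity gives $\ddot m(\tau)=2(\lambda K-mg)\le0$, so $K<mg$. Hence $I(\tau)$ and $J(\tau)$ both have the sign of $-n_2(\tau)$.

If $n_2$ had no zero in $(0,\tau)$, then (16) with $\rho_*=0$ would give $J(\tau)>0$, although $n_2(\tau)\ge0$. If it had exactly one zero $s$, then (16) with $\rho_*=\rho(m(s))$ would give $(J+\rho_*I)(\tau)<0$, although $n_2(\tau)\le0$. Both are impossible, so $n_2$ has at least two zeros in $(0,\tau)$.

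By interlacing and the Lemma, it has no third zero in $(0,\tau]$. Thus $n_2(\tau)>0$. The Wronskian $n_1\dot n_2-\dot n_1n_2$ is negative at $t=0$, and so at $\tau$
$$n_1\dot n_2<\dot n_1n_2<0 .$$
By (17) the orbit is hyperbolic.

### 4.2 Bananas

Let the arc start at $(x_0,y_0)$. We make two further assumptions:
$$g>0,\ g'<0,\ \text{ and } m^2|g'| \text{ is nondecreasing, for all } m\ge0, \tag{18}$$
$$T_0:=\lambda y_0/x_0\le1. \tag{19}$$
The number $T_0$ is the slope of the banana at its tip.

Write $(x_0,\sqrt\lambda\,y_0)=\sqrt{m_0}(\cos\theta,\sin\theta)$. The first variation is $-\partial_\theta(x,y)$, and the second has $\xi(0)=\eta(0)=0$. Near $t=0$, $n_1$ is of order $t$ and $n_2$ of order $t^2$, so $n_1\dot n_2-\dot n_1n_2>0$. We determine the four signs in (17).

*(a) $\dot n_1(\tau)<0$.* Apply the Lemma to the dual system. It shows that the time at which $\dot y=0$, minus the time at which $x=0$, has positive $\theta$-derivative. This derivative is $\dot n_1/(\dot x\ddot y)$ at $\tau$, and there $\dot x\ddot y<0$.

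*(b) $n_2>0$ on $(0,\tau]$.* Again $I(0)=J(0)=0$. Choose $\rho_*=\rho(m(t_*))$, so that $(\rho-\rho_*)y\ge0$ on the arc. At a first zero of $n_2$, (16) would give $J+\rho_*I>0$.

At that zero, shift so that $\xi=\eta=0$. Then $(\dot\xi,\dot\eta)=c(-\dot y,\dot x)$ with $c<0$, and
$$I=c\,\dot x\dot y\le0,\qquad J=\frac{\lambda c}{\lambda-1}\,L\,(x\dot x+y\dot y).$$
Now $x\dot x+y\dot y\le0$. This is clear for $y\ge0$, and for $y<0$ the expression is at most $\dot m/2$. So $J\le0$, a contradiction.

*(c) $\dot n_2(\tau)<0$.* Suppose not. By (5), $\Phi$ decreases to $\Phi(\tau)\ge0$. The positive function $\chi=-n_2/L$ has derivative $K\Phi/L^2$, and therefore increases. By (3) and (6),
$$\dot I=m^2|g'|\,\chi\,\dot\sigma,\qquad I(\tau)=m_\tau g(m_\tau)\chi(\tau),$$
where $m_\tau=m(\tau)$.

Before $t_*$, $\sigma$ decreases. After $t_*$, it increases from $0$ to $1$, and $m=\lambda y^2/\sigma\le m_\tau/\sigma$. Using (18), we obtain
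$$I(\tau)<\chi(\tau)\int_0^1\frac{m_\tau^2}{\sigma^2}\Big|g'\Big(\frac{m_\tau}\sigma\Big)\Big|\,d\sigma=\chi(\tau)\,m_\tau\int_{m_\tau}^\infty|g'|\,dm\le I(\tau),$$
which is absurd.

*(d) $n_1(\tau)<0$.* By (3), both $\lambda y/x$ and $\dot y/\dot x$ decrease from $T_0\le1$. Hence $x\dot x-\lambda y\dot y\le0$, and the bracket in (7) is negative on $(0,\tau)$.

For the first variation $\Psi(0^+)=0$. If $n_1>0$ on $(0,\tau)$, it follows that $\Psi(\tau)>0$. But the energy constraint gives, at $\tau$,
$$\Psi=\frac{\lambda mg-K}{K}\,n_1=-\frac{\ddot m}{2K}\,n_1\le0 .$$
So $n_1$ vanishes in $(0,\tau)$. By (b) and the sign of the Wronskian, $n_1/n_2$ strictly decreases. Hence $n_1(\tau)<0$.

Three of the four factors in (17) are negative, so the orbit is linearly stable. We have proved:

**Theorem 3.** *Assume (H) and $\mathcal SG>0$. An anti-banana is hyperbolic if the potential is monotone along its quarter arc. A banana with the same property is linearly stable if (18) and (19) also hold.*

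## 5 Application: cored logarithmic and power-law potentials

Up to an additive constant, the models considered in [5] are
$$V=\frac1\alpha\Big(1+x^2+\frac{y^2}{q^2}\Big)^{\alpha/2}\quad(0<\alpha<2),\qquad V=\frac12\log\Big(1+x^2+\frac{y^2}{q^2}\Big)\quad(\alpha=0). \tag{20}$$
Here $g=(1+m)^{\alpha/2-1}$ and $mg$ increases. Conditions (H) and (18) hold at every energy, and
$$\mu(m)=\tfrac14\lambda(\lambda-1)(4-\alpha^2)(1+m)^{\alpha-4}>0 .$$
At $\lambda=4$, $m=0$ this is the value $3(4-\alpha^2)$ of [5]. Thus (12) and Theorem 2 apply. It remains to verify the geometric hypotheses of Theorem 3.

### 5.1 Monotonicity of the potential along the arcs

Fix $E$, and consider the property that $\dot m\ne0$ on $(0,\tau)$ and $\ddot m\ne0$ at both ends. It is open in $\lambda$. It holds on the axial orbit, and therefore at the start of each branch. At a first value of $\lambda$ where it fails, $m$ is still monotone, and $\dot m=\ddot m=0$ at some $\bar t\in(0,\tau]$. We exclude this in explicit ranges of $\lambda$.

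With $\Pi=\dot x^2+\lambda\dot y^2$ and $N=x^2+\lambda^2y^2$, we have $m\le N\le\lambda m$ and
$$\tfrac12\ddot m=\Pi-gN,\qquad KN=M^2+\tfrac14\dot m^2,\qquad m\Pi=\lambda L^2+\tfrac14\dot m^2. \tag{21}$$
From (3),
$$d(M^2)=-(\lambda-1)\frac{K^2}g\,d\Big(\frac{\dot y^2}K\Big),\qquad \lambda\,d(L^2)=-(\lambda-1)\,m^2g\,d\sigma. \tag{22}$$

*Bananas with $\lambda\le2$.* Let $m$ be monotone and $\dot m(\bar t)=0$. We claim that at $\bar t$
$$K>\min\Big(2mg,\ \frac{gN}{\lambda-1}\Big). \tag{23}$$
If $K|g'|>2g^2$ there, then $K>2mg$, because $m|g'|<g$.

Otherwise $K|g'|\le2g^2$ on all of $[0,\bar t]$, because $K|g'|/g^2$ decreases with $m$. Since $(K^2/g)'=K(K|g'|/g^2-2)$, the maximum of $K^2/g$ on $[0,\bar t]$ is then at $\bar t$. The ratio $\dot y^2/K$ decreases within $[0,1)$, so (21) and (22) give $KN<(\lambda-1)K^2/g$. This proves (23).

For $\lambda\le2$, (23) gives $\Pi\ge K>gN$, so $\ddot m(\bar t)>0$. Therefore $m$ is monotone on every banana arc with $\lambda\le2$. Taking $\bar t=\tau$, where $N=\lambda m$, we also obtain
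$$K(\tau)>2m_\tau g(m_\tau). \tag{24}$$

*Anti-bananas with $\lambda(\lambda-1)<\mathrm e$.* Suppose that $m$ is monotone and $\dot m=\ddot m=0$ at $\bar t$. Bars will denote values at that time. Then $\bar\Pi=\bar g\bar N\ge\bar m\bar g$, and $\dot y(\bar t)<0$.

So $Y=\lambda y^2$ has already passed its maximum, which we write as $h\bar m$ with $\bar\sigma\le h\le1$. From $d(\dot y^2)=-g\,dY$ we get
$$\bar m\bar g\,(h-\bar\sigma)\le\dot y(\bar t)^2\le\bar\Pi/\lambda .$$
Before $\bar t$ we have $mg\le\bar m\bar g$ and $m\le\bar m\min(1,h/\sigma)$. Hence (21) and (22) give
$$\bar\Pi\le(\lambda-1)\,\bar m\bar g\,(h-\bar\sigma-h\log h)\le(\lambda-1)\Big(\frac1\lambda+\frac1{\mathrm e}\Big)\bar\Pi .$$
This forces $\lambda(\lambda-1)\ge\mathrm e$. Thus $m$ is monotone on every anti-banana arc with $\lambda(\lambda-1)<\mathrm e$, and in particular when $q\ge0.68$.

### 5.2 The slope of the banana

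Let $q\ge4/5$, and again put $Y=\lambda y^2$. The integral $\int g\,|dY|$ has the same value, $\dot y(t_*)^2$, over $[0,t_*]$ and over $[t_*,\tau]$. Since $mg$ decreases along the arc,
$$\int_{[0,t_*]}\frac{|dY|}m\le\int_{[t_*,\tau]}\frac{|dY|}m. \tag{25}$$

Suppose that $T_0\ge1$. On $[0,t_*]$ put $v=y/y_0$. From $\dot y/\dot x\le T_0$ we get $x\le(y_0/T_0)(\lambda-1+v)$. The left side of (25) is therefore at least
$$\int_0^1\frac{2v\,dv}{v^2+(\lambda-1+v)^2/\lambda}\ \ge\ \frac{25}{41}\Big(\log\frac{1025}{81}-\frac85\arctan\frac45\Big)>0.889 .$$
Here we used that the integrand decreases with $\lambda$, and evaluated the integral at $\lambda=25/16$.

On $[t_*,\tau]$ we have $g\le g_\tau:=g(m_\tau)$. With (24), this gives
$$\dot y^2\le g_\tau(m_\tau-Y),\qquad \dot x^2\ge g_\tau(2m_\tau-x^2).$$
Write $Y=m_\tau\cos^2\vartheta$ and, as long as $x^2<2m_\tau$, write $x^2=2m_\tau\sin^2\varphi$. Both angles vanish at $\tau$, with $|\dot\vartheta|\le\sqrt{\lambda g_\tau}$ and $|\dot\varphi|\ge\sqrt{g_\tau}$. Thus $\varphi\ge q\vartheta$, and
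$$x^2\ge2q^2(m_\tau-Y)\ge\tfrac{32}{25}(m_\tau-Y).$$
This bound also holds, trivially, when $x^2\ge2m_\tau$. So the right side of (25) is at most
$$\frac{25}7\log\frac{32}{25}<0.882 .$$
This contradicts the lower bound. Hence $T_0<1$, and Theorem 3 applies.

**Theorem 4.** *For the potentials (20), at every energy,*
$$1<\lambda_B<\lambda_A<4<\lambda_S,$$
*and the bananas and anti-bananas are exactly those of Theorem 2. Near the long-axis end of its branch, the banana is linearly stable and the anti-banana is hyperbolic. Moreover, every banana with $q\ge0.8$ is linearly stable, and every anti-banana with $q\ge0.68$ is hyperbolic.*

### 5.3 Which flattenings occur

We finally check that these ranges contain orbits. Let $d=\sqrt{m_0}\to\infty$ on the axial orbit. Then $E=O(d^\alpha\log d)$, and $K\ge cd^\alpha$ for $X\le d/2$, with a constant $c>0$.

The coefficient in (14) equals $g\,[2+\alpha+(2-\alpha)/(1+m)]$. Sturm comparison and the Rayleigh quotient of $w$ give
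$$2+\alpha<\lambda_A\le2+\alpha+(2-\alpha)\Big\langle\frac1{1+m}\Big\rangle,$$
where the average has weight $mg\sqrt K\,dX$. The share of this weight on any bounded interval tends to zero. So $\lambda_A\to2+\alpha$, the value familiar from homogeneous potentials [13]. Consequently, *for $q\ge1/2$, anti-bananas exist at some energy if and only if $q<(2+\alpha)^{-1/2}$.* In particular, the logarithmic potential with $q\ge1/\sqrt2$ has none at any energy.

For $\lambda_B$, use as test function $X$ minus its mean with weight $g$. Since $\int gX\,dt=\sqrt{2E}$ and $\int gX^2dt=\int\dot X^2dt$ over $[0,\tau_0]$,
$$1-\frac1{\lambda_B}\le\frac{2E}{\int g\,dt\,\int\dot X^2\,dt}=O\big(d^{\alpha-1}\log^{3/2}d\big).$$
Thus, for $\alpha<1$, bananas exist at all large energies for every $q\in[1/2,1)$.

## 6 Conclusions

The bifurcation sequence obtained in [5] from a truncated normal form reflects an exact property of the equations of motion. The function (8) controls the order of the long-axis thresholds at finite energy. In the galactic models (20) these thresholds never meet, and the banana and anti-banana families have no folds or detached branches at any energy or flattening.

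The stability results are less complete. They concern linear stability in the plane, and they do not cover the short-axis ends of the branches, where the potential is no longer monotone along the arc. For anti-bananas the unconditional range is narrow: in the logarithmic potential it is $0.68\le q<1/\sqrt2$. We have not decided whether a positive Schwarzian makes the whole anti-banana branch hyperbolic, and we have not excluded 1:2 orbits with less symmetry than the two families studied here.
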